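# A short proof of the Nesterenko–Waldschmidt estimate for the approximation of $\theta$ and $e^\theta$ by algebraic numbers

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By the theorem of Hermite and Lindemann, $(0,1)$ is the only point of the curve $y=e^x$ with two algebraic coordinates. Every other algebraic point $(\beta,\alpha)$ lies at a positive distance from this curve, and one may ask for a lower bound in terms of degree and heights. We use the absolute logarithmic Weil height: if $a_0\prod_{i=1}^d(x-\alpha_i)$ is the minimal polynomial of $\alpha$ over $\mathbb Z$, then

$$h(\alpha)=\frac1d\log\Bigl(|a_0|\prod_{i=1}^d|\alpha_i|_+\Bigr),\qquad\text{where } |x|_+=\max(1,|x|).$$

The purpose of this note is to give a short proof of the following estimate.

**Theorem 1 (Main Theorem).** *Let $\theta\in\mathbb C$, let $\alpha,\beta$ be algebraic numbers with $(\beta,\alpha)\ne(0,1)$, and put $D=[\mathbb Q(\alpha,\beta):\mathbb Q]$. Suppose that the positive real numbers $A,B,E$ satisfy*

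$$\log A\ge\max\bigl(h(\alpha),D^{-1}\bigr),\qquad \log B\ge h(\beta),\qquad E\ge e,$$

*and define $U,V,W$ by*

$$\begin{aligned}
U\log E&=3.3D\log(D+2)+\log E,\\
V\log E&=D\log A+2E|\theta|+6\log E,\\
W\log E&=\log B+\log\log A+4\log D+2\log(E|\theta|_+)+10.
\end{aligned}$$

*Then*

$$|e^\theta-\alpha|+|\theta-\beta|\ge E^{-192\,DUVW}.\tag{1.1}$$

With $211$ in place of $192$, this is the Main Theorem of Nesterenko and Waldschmidt [NW 1996], in the notation of §6 of their paper. Their statement assumes $\theta\ne0$ and does not exclude $(\beta,\alpha)=(0,1)$. That point has to be excluded, whatever the constant: if $A=E=e$, $B=1$ and $\theta\to0$, the left side of (1.1) tends to $0$ and the right side does not. Their proof tacitly assumes $\alpha\beta\ne0$.

Suitable choices of the parameters yield transcendence measures for $\pi$, $\log2$, $e$, and more generally for $\log\alpha$ and $e^\beta$. These deductions are in [NW 1996, §1], and we do not repeat them. Earlier estimates of this kind are due to Mahler [Mah 1953], Feldman [F 1960], Cijsouw [C 1974], Waldschmidt [W 1978] and Diaz [D 1993]. For later bounds based on Hermite–Padé approximants, see [KV 2011] and [FR 2025].

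Like [NW 1996], we use Laurent's method of interpolation determinants [L 1991]. We also keep their elimination argument for the multiplicity estimate, which they adapted from [LMN 1995]. Our determinant is formed in the transposed way, from the functions $z^\sigma e^{sz}$ at the multiples of $\theta$; this duality is explained in [W 2000]. The simplification comes from two changes.

1. We replace derivatives by Taylor coefficients with respect to $u_1,\dots,u_q$, after the substitution $z=\log(1+u_1)+\dots+\log(1+u_q)$. Their denominators can be read off, and their size follows from Cauchy's inequality. The section of [NW 1996] on binomial polynomials, with its count of $p$-adic valuations, is no longer needed.

2. We bend the exponential curve by terms of high order so that it passes through $(\beta,\alpha)$. The ordinary Schwarz lemma then applies to the algebraic determinant itself. There is no expansion of a perturbed determinant and no estimate of the error in each entry. One bound for one polynomial serves both the analytic and the arithmetic side.

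The first device is a generating function for products of binomial coefficients, so the arithmetic saving behind it is the one found by Feldman [F 1960], Baker [Ba 1972] and Matveev [Mat 1993]. A single parameter $\log(1+u)$, with least common multiples as denominators, is classical: compare [Mah 1953] and Chudnovsky's change of variables as used in [G 2007]. It also occurs in the recent ineffective work on irrationality exponents [O 2026], [LJZ 2026]. We do not know of an earlier use of the two devices above in the present problem.

Apart from textbook facts, we quote only Hanson's inequality [H 1972]

$$\operatorname{lcm}(1,2,\dots,H)<3^H\qquad(H\ge1).\tag{1.2}$$

Sections 2, 3 and 4 contain the multiplicity estimate, the analytic upper bound and Liouville's inequality. Section 5 combines them.

## §2. Multiplicity estimate

**Lemma 1.** *Let $m,n,S,T$ be positive integers with $n(T-m)\ge mS$. Let $(\xi_t,\eta_t)$, $0\le t<n$, be points of $\mathbb C\times\mathbb C^*$ with distinct $\xi_t$. Let $P\in\mathbb C[X,Y]$ be non-zero, of degree $<S$ in $X$ and $<m$ in $Y$. Then at least one of the functions $P(\xi_t+z,\eta_te^z)$ has order $<T$ at $z=0$.*

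**Proof.** Write $P=\sum_s p_s(X)Y^s$, keeping only the non-zero terms; there are at most $m$ of them. The Wronskian of the functions $f_s(z)=p_s(z)e^{sz}$ is an exponential times a polynomial $Q$ of degree at most $\sum\deg p_s<mS$. The coefficient of $z^{\sum\deg p_s}$ in $Q$ is the product of the leading coefficients of the $p_s$ and the Vandermonde determinant of the numbers $s$. Hence $Q\neq0$.

If the conclusion fails, then for each $t$ the function $\sum_s(\eta_te^{-\xi_t})^sf_s$ vanishes at $\xi_t$ to order at least $T$. Substituting it for one of the $f_s$ multiplies the Wronskian by a non-zero constant. Only derivatives of order $<m$ occur, so $Q$ vanishes at $\xi_t$ to order $>T-m$. Thus $n(T-m)<\deg Q<mS$, a contradiction. ∎

## §3. Analytic upper bound

Let $u=(u_1,\dots,u_q)$ and

$$\lambda(u)=\log(1+u_1)+\dots+\log(1+u_q).$$

For $P\in\mathbb C[X,Y]$ and an integer $t\ge0$, define polynomials $\Lambda_{t,\kappa}P\in\mathbb C[X,Y]$ by the Taylor expansion

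$$P\bigl(tX+\lambda(u),\,Y^te^{\lambda(u)}\bigr)=\sum_{\kappa}(\Lambda_{t,\kappa}P)(X,Y)\,u^\kappa .\tag{3.1}$$

Here $\kappa=(\kappa_1,\dots,\kappa_q)$ runs over $\mathbb Z_{\ge0}^q$, and we write $|\kappa|=\kappa_1+\dots+\kappa_q$. Each $\Lambda_{t,\kappa}$ is linear.

**Lemma 2.** *Let $L,T$ be positive integers with $L\ge2T$, and let $P_1,\dots,P_L\in\mathbb C[X,Y]$. Let $\Phi(X,Y)$ be the determinant of an $L\times L$ matrix whose rows have the form $(\Lambda_{t,\kappa}P_1,\dots,\Lambda_{t,\kappa}P_L)$ with $|\kappa|<T$. Suppose that $E>1$ and $\theta,\alpha,\beta\in\mathbb C$ satisfy*

$$|e^\theta-\alpha|+|\theta-\beta|\le E^{-L}.\tag{3.2}$$

*Then, with $R=E|\theta|+1$,*

$$|\Phi(\beta,\alpha)|\le E^{-L(L-2T)/2}\max_{|x|\le R,\ |y|\le e^R}|\Phi(x,y)|.$$

**Proof.** Consider the curve

$$x(z)=\theta z+(\beta-\theta)z^L,\qquad y(z)=e^{\theta z}+(\alpha-e^\theta)z^L .$$

It passes through $(\beta,\alpha)$ at $z=1$. By (3.2), $|x(z)|\le R$ and $|y(z)|\le e^{E|\theta|}+1\le e^R$ for $|z|\le E$. By the Schwarz lemma it therefore suffices to show that the entire function $\Phi(x(z),y(z))$ vanishes at $0$ to order at least $L(L-2T)/2$.

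Permuting the $P_j$, or adding a multiple of one to another, changes at most the sign of $\Phi$. By Gaussian elimination we may thus assume that $f_j(z)=P_j(z,e^z)$ has order at least $j-1$ at $0$.

By (3.1), $(\Lambda_{t,\kappa}P_j)(\theta z,e^{\theta z})$ is the coefficient of $u^\kappa$ in $f_j(t\theta z+\lambda(u))$. This power series in $(z,u)$ has no term of total degree $<j-1$. Since $|\kappa|\le T-1$, the coefficient is $O(z^{j-T})$ as $z\to0$. Replacing $(\theta z,e^{\theta z})$ by $(x(z),y(z))$ changes it by $O(z^L)$, so it remains $O(z^{j-T})$. The order of the determinant is therefore at least

$$\sum_{j=1}^L(j-T)\ge L(L-2T)/2.\qquad∎$$

## §4. Liouville's inequality

We need this classical inequality in the following form.

**Lemma 3.** *Let $\alpha,\beta$ lie in a number field $K\subset\mathbb C$ of degree $D$. Let $\Phi\in\mathbb Z[X,Y]$ have degree $\le N_1$ in $X$ and $\le N_2$ in $Y$, and satisfy $|\Phi(x,y)|\le M|x|_+^{N_1}|y|_+^{N_2}$ on $\mathbb C^2$. If $\Phi(\beta,\alpha)\ne0$, then*

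$$\log|\Phi(\beta,\alpha)|\ge-(D-1)\log M-DN_1h(\beta)-DN_2h(\alpha).$$

**Proof.** Let $w$ run over the $D$ complex embeddings and the finite places of $K$. Normalize the latter so that $\prod_w|\gamma|_w=1$ and $\prod_w\max(1,|\gamma|_w)=e^{Dh(\gamma)}$ for $\gamma\in K^*$. At a finite place,

$$|\Phi(\beta,\alpha)|_w\le\max(1,|\beta|_w)^{N_1}\max(1,|\alpha|_w)^{N_2}.$$

At each of the $D-1$ embeddings other than the identity, the same bound holds with an extra factor $M$. Multiply these bounds and apply the product formula to $\Phi(\beta,\alpha)$. ∎

## §5. Proof of the Main Theorem

Write $\varepsilon$ for the left side of (1.1), and put $\ell=\log E\ge1$ and $a=D\log A\ge1$. We have $U\ge1$, $V\ge6$ and $W\ge2$.

If $\alpha=0$, then $\varepsilon\ge e^{-|\theta|}\ge E^{-V}$. If $\beta=0$, $\alpha\ne1$ and $\varepsilon\le1$, then $|e^\theta-1|\le2|\theta|$, so $|\alpha-1|\le2\varepsilon$. Lemma 3 for the polynomial $Y-1$ then gives $\varepsilon\ge(2A)^{-D}\ge E^{-U-V}$. So (1.1) holds in these cases, and from now on $\alpha\beta\ne0$.

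Take the integer parts

$$n=[8U]\ge8,\qquad v=[3V]\ge18,\qquad H=[W]\ge2,$$

and put

$$m=8DH,\qquad q=8D(v+1),\qquad S=nv,\qquad T=qH=m(v+1),\qquad L=mS.$$

Then $n(T-m)=mS$ and $2T\le L\le192\,DUVW$. It is enough to derive a contradiction from the assumption $\varepsilon\le E^{-L}$.

**a) A non-zero determinant.**

Let $\nu=\operatorname{lcm}(1,\dots,H)$, and let $P_1,\dots,P_L$ be the monomials

$$(\nu X)^\sigma Y^s,\qquad 0\le\sigma<S,\quad0\le s<m.$$

Call $(t,\kappa)$ *admissible* if $0\le t<n$, $|\kappa|<T$ and $\kappa_i\le H$ for all $i$. For the monomial with exponents $\sigma,s$, the left side of (3.1) is

$$\bigl(\nu tX+\nu\lambda(u)\bigr)^\sigma\,Y^{ts}\prod_{i=1}^q(1+u_i)^s.\tag{5.1}$$

The terms $\pm\nu u_i^k/k$ of $\nu\lambda(u)$ have integer coefficients for $k\le H$, and those with $k>H$ do not affect an admissible coefficient. Hence $\Lambda_{t,\kappa}P_j\in\mathbb Z[X,Y]$ for admissible $(t,\kappa)$.

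Let $P$ be any non-zero linear combination of the $P_j$. Apply Lemma 1 to the points $(t\beta,\alpha^t)$, $0\le t<n$. For some $t$, the function $g(z)=P(t\beta+z,\alpha^te^z)$ has order $k<T$ at $0$. The homogeneous part of degree $k$ of $g(\lambda(u))$ is a non-zero multiple of $(u_1+\dots+u_q)^k$, so it contains every monomial $u^\kappa$ of degree $k$. Since $k<qH$, one of these monomials has all its exponents $\le H$. For this admissible pair, $(\Lambda_{t,\kappa}P)(\beta,\alpha)\neq0$.

The matrix $\bigl((\Lambda_{t,\kappa}P_j)(\beta,\alpha)\bigr)$, with rows indexed by the admissible pairs, thus has rank $L$. Choose $L$ independent rows. The corresponding determinant $\Phi=\det(\Lambda_{t,\kappa}P_j)$ satisfies

$$\Phi\in\mathbb Z[X,Y],\qquad\Phi(\beta,\alpha)\ne0.$$

**b) Upper bound.**

On the torus $|u_1|=\dots=|u_q|=1/(8D)$ we have

$$|\lambda(u)|\le\frac{2q}{8D}=2(v+1),\qquad\prod_i|1+u_i|\le e^{q/(8D)}=e^{v+1}.$$

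Since $n+2(v+1)\le nv=S$, Cauchy's inequality applied to (5.1) bounds the entries of the column $(\sigma,s)$, at any point $(x,y)\in\mathbb C^2$, by

$$(8D)^T\bigl(\nu S|x|_+\bigr)^\sigma\bigl(e^{v+1}|y|_+^n\bigr)^s.$$

Summing over the $L$ columns gives $\sum\sigma\le LS/2$ and $\sum s\le Lm/2$. The determinant has $L!$ terms, and $(L!)^{2/L}\le m^2S^2\le e^T2^S$. Therefore

$$|\Phi(x,y)|\le\bigl(C\,|x|_+^S\,|y|_+^{mn}\bigr)^{L/2},\qquad C=(8eD)^{2T}(2\nu S)^S.\tag{5.2}$$

With $R=E|\theta|+1$, Lemma 2 now yields

$$\frac2L\log|\Phi(\beta,\alpha)|\le-(L-2T)\ell+\log C+S\log R+mnR.\tag{5.3}$$

**c) Lower bound.**

By (5.1), $\deg_X\Phi\le\sum\sigma\le LS/2$ and $\deg_Y\Phi\le n\sum s\le Lmn/2$. Lemma 3 and (5.2) give

$$\frac2L\log|\Phi(\beta,\alpha)|\ge-(D-1)\log C-DS\log B-mna.\tag{5.4}$$

**d) End of the proof.**

From (5.3) and (5.4), using $S\log R\le DS\log R$, we obtain

$$L\ell\le 2T\bigl(\ell+D\log(8eD)\bigr)+mn(a+R)+DS\log(2\nu SBR).\tag{5.5}$$

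We check that each of the three terms on the right is less than $L\ell/3$.

*First term.* We have $8eD<27D\le(D+2)^3$, so $\ell+D\log(8eD)\le U\ell$. Since $n\ge7U$ and $v\ge18$,

$$2TU\ell=2m(v+1)U\ell\le\frac27\cdot\frac{19}{18}\,mnv\,\ell=\frac{19}{63}L\ell<\frac13L\ell.$$

*Second term.* We have $a+R\le(V-1)\ell<v\ell/3$, so $mn(a+R)<L\ell/3$.

*Third term.* The bounds

$$S\le24UV,\qquad U\le5D^2,\qquad V\le9aE|\theta|_+,\qquad R\le2E|\theta|_+$$

give $2SR\le4320\,aD^2(E|\theta|_+)^2$. Since $4320<e^{10}$ and $aD^2=D^3\log A$, it follows that

$$\log(2SBR)\le W\ell\le1.5H\ell.$$

By (1.2), $\log\nu\le1.1H\ell$. The third term is therefore at most

$$2.6\,DSH\ell=\frac{2.6}{8}L\ell<\frac13L\ell.$$

So (5.5) is impossible. Hence $\varepsilon>E^{-L}\ge E^{-192DUVW}$, and Theorem 1 is proved. ∎

**Remark.** The weaker Chebyshev-type bound $\nu\le4^H$ could replace (1.2), because $\frac{19}{63}+\frac13+\frac{1.5+\log4}{8}<1$.
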